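\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ub}{\overline{v}}
\newcommand{\eps}{\epsilon}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ninf}[1]{\|#1\|_\infty}

\title{Fast Revenue Maximization with Many Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Problem definition:} A seller prices $d$ substitutable products under an unknown, nonparametric demand. In each experiment she posts a price vector and observes the demand for every product. We ask how many experiments she needs to secure a $1-\eps$ fraction of the optimal revenue.
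\textbf{Methodology/results:} We prove that the number of experiments need not depend on $d$. Suppose that consumers have quasi-linear utility, that revenue is concave in quantities, and that at least a fraction $1/\kappa$ of the sales a product loses to a price increase leaves the catalog. Then $\widetilde O(\kappa/\eps^2)$ experiments suffice, with no sparsity, low-rank or smoothness assumption. When price sensitivities are bounded above and below, we determine the optimal rate up to logarithmic factors: it is $1/\eps$. Without concavity, exponentially many experiments in $d$ are necessary. Without the bound $\kappa$, linearly many are necessary.
\textbf{Managerial implications:} A seller can optimize a catalog without estimating its cross-price effects. Our policy alternates a small storewide discount with a round of price corrections, and comes with a data-driven stopping rule.
\end{abstract}

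\section{Introduction}

Price changes are costly, and a firm that learns demand by experimenting wants to use few of them. For a single product, \citet{BBM} characterize the revenue that can be guaranteed from the conversion rates at finitely many prices. They also show numerically that a handful of prices often suffices when demand is regular.

Most sellers, however, price a catalog, and a change in one price moves the sales of the other products. With $d$ products there are on the order of $d^2$ cross-price effects. Even a linear demand model needs $d+1$ price vectors to be identified, which is out of reach for a retailer with thousands of products. \citet{Li} ask how the number of experiments must grow with $d$. They show that it can be logarithmic if the matrix of cross-price effects has a favorable structure such as sparsity.

We show that, if the goal is revenue, the number of experiments need not grow at all. We keep the feedback model and the worst-case revenue ratio of \citet{BBM}, and we allow every product to interact with every other.

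\subsection{Main Contributions}

\noindent\textbf{A guarantee that does not depend on the number of products.}
We consider regular demand for substitutes whose aggregate diversion ratios are at most $1-1/\kappa$. Theorem~\ref{thm:main} shows that
\[
O\!\left(\frac{\kappa\,(1+\ln H)}{\eps^2}\,\ln\frac{2H}{\eps}\right)
\]
experiments guarantee a $1-\eps$ fraction of the optimal revenue, for every $d$. Here $H$ plays the role of the ratio between the highest and the lowest value. The key observation is that scaling all quantities by a common factor reveals a supporting hyperplane of a smoothed revenue function. This gives $d$ numbers at once, and the seller can induce such a scaling by adjusting all prices in parallel.

\medskip\noindent\textbf{The optimal rate.}
When price sensitivities are bounded above and below, an accelerated policy needs $O(\eps^{-1}\ln(1/\eps))$ experiments (Theorem~\ref{thm:fast}). Every policy, even a randomized one, needs $\Omega(\eps^{-1}/\ln(1/\eps))$ once the two bounds differ by a factor of six (Theorem~\ref{thm:lower}). Hence the logarithmic rate available for one product does not carry over to large catalogs.

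\medskip\noindent\textbf{What makes experimentation fast.}
Theorem~\ref{thm:necessity} shows that the guarantee fails if either regularity or bounded diversion is dropped. Table~\ref{tab} summarizes these results. We also show that, under bounded sensitivities, sampling noise does not increase the number of price vectors in Theorem~\ref{thm:main}.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\toprule
Demand for substitutes & Necessary & Sufficient\\
\midrule
Regular, bounded diversion & $\widetilde\Omega(1/\eps)$ & $\widetilde O(1/\eps^2)$\\
Regular, bounded sensitivities & $\widetilde\Omega(1/\eps)$ & $\widetilde O(1/\eps)$\\
Regular, unbounded diversion & $\Omega(d)$ & \\
Not regular, bounded sensitivities & $e^{\Omega(d)}$ & \\
\bottomrule
\end{tabular}
\caption{\textbf{Number of price experiments.} Class parameters are held fixed and tildes hide logarithms of $1/\eps$. The first two rows are worst cases over all $d$. The last two hold for a constant $\eps$.}
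\label{tab}
\end{table}

\subsection{Literature Review}

For one product, \citet{ABB} and \citet{BBM} study the value of exact conversion rates, \citet{Cheung} study learning with few price changes, and \citet{Leme} and \citet{Tang} count individual purchase decisions.

With many products, concavity of revenue in quantities has been a standard assumption since \citet{GvR}. The learning policies of \citet{BZ}, \citet{KZ} and \citet{MW} use a grid of prices or perturb prices in $d$ directions, so the number of price vectors grows with $d$. Known ways to reduce the dependence on $d$ rely on sparsity \citep{Li,KST} or on low rank \citep{Mueller}. Our assumptions are not comparable to theirs: we allow dense, full-rank and nonlinear interactions, but we use the symmetry of cross-price effects that quasi-linear utility implies.

Our feedback model is that of optimization from revealed preferences. \citet{RUW} maximize profit with a number of queries polynomial in $d$ when profit is concave in quantities, for instance under homogeneous valuations. We follow their approach of optimizing over quantities and inverting demand in an inner loop. \citet{JMT} treat welfare maximization, and profit maximization for separable valuations. To our knowledge, no earlier revenue guarantee for interacting products under nonparametric demand is free of $d$.

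Several of our tools are borrowed. The link between optimal prices and proportional changes in quantities goes back to \citet{Ramsey}; see also \citet{AV}. With exact inversion, our first policy is the difference-of-convex algorithm, and its analysis uses the Bregman viewpoint of \citet{FFS}. Our second policy combines smoothing \citep{Nesterov}, accelerated gradient steps with errors \citep{Tseng,dAspremont} and the contraction of \citet{BLP}. Our lower bound uses a chain with flat regions in the spirit of \citet{WS}, which we must embed in a regular demand system for substitutes.

\section{Problem Formulation}\label{sec:model}

Inequalities, ratios and logarithms of vectors are coordinatewise. We write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum, $\one$ for the all-ones vector, and $|q|=\sum_i|q_i|$. Prices and values are net of unit costs.

\medskip\noindent\textbf{Markets.}
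A market is a convex, non-increasing consumer surplus $U:\R^d\to\R_+$ together with a demand function $D$ satisfying $D(p)\in\Dc(p):=-\partial U(p)$. This describes the aggregate demand of quasi-linear consumers, with any tie-breaking rule. The leading example is a unit-demand buyer with a random, arbitrarily correlated value vector $v$, for whom $U(p)=\mathbb{E}[\max_i(v_i-p_i)^+]$. The products are \emph{substitutes} if $U$ is submodular, which is always the case under unit demand. Revenue is $R(p)=p\cdot D(p)$, and we assume that $\opt=\sup_{p\ge0}R(p)$ is positive and finite.

The gross surplus is the closed concave function
\[
V(q)=\inf_{p\in\R^d}\{U(p)+p\cdot q\}.
\]
Its domain $Q\subseteq\R^d_+$ is convex and contains $0$, and we assume that its interior $Q^\circ$ is non-empty. By convex duality, $q\in\Dc(p)$ if and only if $V(q)=U(p)+p\cdot q$, that is, $p\in\partial V(q)$. Every $q\in Q^\circ$ is demanded at some price vector, and we let $r(q)=\max\{p\cdot q: q\in\Dc(p)\}$. The market is \emph{regular} if $r$ is concave on $Q^\circ$. For $d=1$ this is the usual notion of regularity.

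\medskip\noindent\textbf{Experiments and performance.}
A policy adaptively posts $N$ price vectors in $\R^d_+$, observes $D$ at each of them, and returns a price vector $p\ge0$. It may randomize, and it knows $d$ and the parameters of the class of markets. Its \emph{ratio} on a market is $\mathbb{E}[R(p)]/\opt$.

\medskip\noindent\textbf{Classes of markets.}
We use two conditions on the strength of substitution.

\begin{definition}[Bounded diversion]\label{def:div}
A market has $\kappa$-bounded diversion on $[0,\ub]^d$, where $\kappa\ge1$, if for all $p,p'\in[0,\ub]^d$, $q\in\Dc(p)$, $q'\in\Dc(p')$, $\rho\ge0$ and $i$,
\[
p'\le p+\rho\one\ \text{ and }\ p_i'-p_i>(1-1/\kappa)\rho\quad\Longrightarrow\quad q_i'\le q_i .
\]
\end{definition}

For smooth demand for substitutes, this holds if $\sum_{j\ne i}\partial_iD_j\le(1-1/\kappa)|\partial_iD_i|$, because $\partial_iD_j=\partial_jD_i$. In words, the other products recapture at most a fraction $1-1/\kappa$ of the sales that product $i$ loses. The condition is vacuous for one product and holds with $\kappa=1$ for independent products.

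\begin{definition}[Bounded sensitivities]\label{def:sens}
A market has $(\alpha,\beta)$-bounded sensitivities, where $0<\alpha\le\beta$, if $U$ is differentiable and $D>0$ on $\R^d_+$, and if for all $p,p'\ge0$, $\rho\ge0$ with $p'\le p+\rho\one$, and all $i$,
\begin{equation}\label{eq:E}
\ln D_i(p')-\ln D_i(p)\le(\beta-\alpha)\rho-\beta(p'_i-p_i).
\end{equation}
\end{definition}

For smooth demand for substitutes, \eqref{eq:E} says that $-\partial_i\ln D_i\le\beta$ and $-\sum_j\partial_j\ln D_i\ge\alpha$. For one product it says that the hazard rate lies in $[\alpha,\beta]$.

We call $\ub$ a \emph{price cap} in either of two cases:
\begin{enumerate}
\item[(a)] no product is valued above $\ub$, that is, $U(p)=U(p\wedge\ub\one)$ for all $p$;
\item[(b)] the market has $(\alpha,\beta)$-bounded sensitivities and $\ub=2/\alpha$.
\end{enumerate}
Let $m=\sup_{p\ge0}|D(p)|$ be the market size. For $H\ge1$, the class $\Mc(\kappa,H)$ consists of the regular markets for substitutes that have a known price cap $\ub$, have $\kappa$-bounded diversion on $[0,\ub]^d$, and satisfy $\ub m\le H\,\opt$. The class $\Ec(\alpha,\beta)$ consists of the regular markets for substitutes with $(\alpha,\beta)$-bounded sensitivities. The second class is contained in the first.

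\begin{lemma}\label{lem:basic}
Consider a market with $(\alpha,\beta)$-bounded sensitivities. Let $\kappa=\beta/\alpha$ and $\Cc=[1/\beta,1/\alpha]^d$. For all $p,p'\ge0$:
\begin{enumerate}
\item[(i)] $\alpha\ninf{p-p'}\le\ninf{\ln D(p)-\ln D(p')}\le2\beta\ninf{p-p'}$;
\item[(ii)] for every $y>0$, the map $T_y(p)=p+\beta^{-1}\ln(D(p)/y)$ satisfies\\ $\ninf{T_y(p)-T_y(p')}\le(1-1/\kappa)\ninf{p-p'}$;
\item[(iii)] projecting $p$ coordinatewise onto $\Cc$ does not decrease revenue.
\end{enumerate}
Moreover, $\Ec(\alpha,\beta)\subseteq\Mc(\kappa,2e\kappa)$.
\end{lemma}

Every regular value distribution on $[\underline v,\ub]$ with $\underline v>0$ gives a one-product market in $\Mc(1,\ub/\underline v)$. A multinomial logit model with a common price coefficient is regular \citep{LiHuh} and has bounded sensitivities, with $1/\kappa$ equal to the no-purchase probability at zero margins. Neither class imposes a functional form.

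\section{A Dimension-Free Guarantee}\label{sec:main}

Revenue is concave in quantities, but the seller controls prices and observes no gradients. We first show how to obtain a supporting hyperplane from two price vectors. We then show how to find the second of them with few experiments, and we combine the two steps into a policy.

\subsection{What a Proportional Change in Sales Reveals}

Fix $\delta\in(0,1)$ and let $\theta=1-\delta$. The left derivative of $t\mapsto V(tq)$ is $r(tq)/t$ for $q\in Q^\circ$, so
\begin{equation}\label{eq:W}
W(q):=V(q)-V(\theta q)=\int_\theta^1\frac{r(tq)}{t}\,dt .
\end{equation}
Thus $W/\delta$ is a smoothed version of the revenue, and it is concave in a regular market. If $V$ is differentiable, then $\nabla W(q)=\nabla V(q)-\theta\nabla V(\theta q)$. The whole gradient is therefore determined by the prices that sell $q$ and the prices that sell $\theta q$. The next result extends this to markets with ties and with products that do not sell.

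\begin{proposition}[Supporting hyperplane]\label{prop:plane}
Consider a regular market for substitutes, and let $q\in\Dc(p)$. The set $\{b\ge p:\theta q\in\Dc(b)\}$ has a least element $\hat p$, and
\begin{equation}\label{eq:plane}
W(z)\le U(p)-U(\hat p)+(p-\theta\hat p)\cdot z\qquad\text{for all }z\in Q .
\end{equation}
If $\ub$ is a price cap, $\delta\le1/2$ and $p\in[0,\theta\ub]^d$, then $\hat p\le\ub\one$.
\end{proposition}

\subsection{Parallel Bisection}

Suppose that the seller has posted $p\in[0,\theta\ub]^d$ and wants to find $\hat p$. Let $y=\theta D(p)$, $b^0=p$ and $\rho_j=(1-\frac1{2\kappa})^j\,\ub$. At step $j$ she observes $D(b^j)$ and sets, for every $i$,
\begin{equation}\label{eq:bisect}
b_i^{j+1}=\begin{cases}\min\{\ub,\ b^j_i+\rho_j/(2\kappa)\}&\text{if }D_i(b^j)>y_i,\\[2pt]
\max\{p_i,\ b^j_i-\rho_j/(2\kappa)\}&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}[Parallel bisection]\label{prop:bisect}
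In every market of $\Mc(\kappa,H)$, if $\delta\le1/2$ then $\ninf{b^j-\hat p}\le\rho_j$ for all $j$.
\end{proposition}

Substitution can push some prices in the wrong direction. Bounded diversion ensures that the prices with the largest errors move in the right one.

\subsection{The Policy and Main Result}

\noindent\textbf{Discount and restore.} Given $\eps\in(0,1)$, set $p^0=0$ and
\[
\delta=\frac\eps3,\qquad K=\left\lceil\frac{9(1+\ln H)}{\eps^2}\right\rceil,\qquad \eta=\frac{\ub\,\eps^2}{18H},\qquad J=\left\lceil2\kappa\ln\frac{18H}{\eps^2}\right\rceil .
\]
For $k=0,\dots,K-1$:
\begin{enumerate}
\item \emph{Discount.} Post $\theta p^k$ and observe the demand $q^k$.
\item \emph{Restore.} Run $J$ steps of \eqref{eq:bisect} from $p=\theta p^k$ with target $y=\theta q^k$, and let $p^{k+1}=b^J$.
\end{enumerate}
Return the discounted vector $\theta p^k$ with the highest revenue. The first bisection step reuses $q^k$, so each phase takes $J$ experiments.

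\begin{theorem}[Dimension-free guarantee]\label{thm:main}
For every $d$ and every market in $\Mc(\kappa,H)$, discount and restore uses $KJ$ experiments and satisfies
\[
\frac1K\sum_{k=0}^{K-1}R(\theta p^k)\ge(1-\eps)\,\opt .
\]
In particular, its ratio is at least $1-\eps$.
\end{theorem}

With one product, a phase lowers the price if the discount raised revenue, and raises it if the discount lowered revenue. With many products, the policy comes to rest when a storewide discount expands the sales of all products by the same factor $1/\theta$. This is a discrete form of Ramsey's rule for a monopolist. The number of phases is free of $d$ because progress is measured by consumer surplus, whose range is at most $(1+\ln H)\,\opt$ for any catalog.

\paragraph{A stopping rule.} The proof also gives, in every phase,
\begin{equation}\label{eq:cert}
\frac{R(\theta p^k)}{\opt}\ge\theta\left(1-\frac{2H}{\delta\,\ub}\bigl(\ninf{p^{k+1}-p^k}+\eta\bigr)\right).
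\end{equation}
The right-hand side is observable, so the seller can stop as soon as it meets her target.

\section{The Optimal Rate}\label{sec:rate}

We now determine the dependence on $\eps$ under bounded sensitivities. In that case $W/\delta$ has curvature of order $1/\delta$ in a suitably weighted norm. Taking $\delta$ of order $\eps$, accelerated gradient steps in quantity space reach accuracy $\eps$ after about $(\delta\eps)^{-1/2}$ iterations.

\begin{theorem}[Acceleration]\label{thm:fast}
Let $\kappa=\beta/\alpha$ and $\eps\in(0,1)$. There is a deterministic policy whose ratio is at least $1-\eps$ for every $d$ and every market in $\Ec(\alpha,\beta)$, and which uses at most $e^{O(\kappa)}\,\eps^{-1}\ln(2/\eps)$ experiments.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
There are absolute constants $c_0,\eps_0>0$ with the following property. For all $\beta\ge6\alpha$ and $\eps\le\eps_0$, there is a number of products $d=O(\eps^{-3}\ln(1/\eps))$ for which every policy with ratio at least $1-\eps$ on $\Ec(\alpha,\beta)$ uses at least $c_0/(\eps\ln(1/\eps))$ experiments.
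\end{theorem}

For fixed $\beta/\alpha\ge6$, the number of experiments needed for catalogs of arbitrary size is therefore $1/\eps$ up to logarithmic factors. By Lemma~\ref{lem:basic}, the lower bound also applies to $\Mc(\kappa,H)$ when $\kappa\ge6$ and $H\ge12e$.

The hard markets consist of a chain of about $1/\eps$ product categories. In each category a hidden half of the products should be priced lower than the other half. A category reveals nothing until the prices of a nearby earlier category reflect its hidden half, so each experiment advances along the chain by only logarithmically many categories.

\section{The Role of the Assumptions}\label{sec:necessity}

\begin{theorem}\label{thm:necessity}\leavevmode
\begin{enumerate}
\item[(i)] \textnormal{(Regularity.)} There is an absolute constant $\eps_1>0$ such that, for every even $d$, a ratio of $1-\eps_1$ on all markets for substitutes with $(1/3,2)$-bounded sensitivities requires at least $\frac12e^{d/400}-1$ experiments.
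\item[(ii)] \textnormal{(Diversion.)} For every $d\ge2$, a ratio of $33/34$ on all regular unit-demand markets with values in $[1/2,2]$ requires at least $d/2-1$ experiments.
\end{enumerate}
\end{theorem}

The markets used for (ii) meet every requirement of $\Mc(\kappa,2)$ except bounded diversion. In them, a basic product that is useful for screening customers is hidden among perfect substitutes that dominate it.

\section{Handling Noisy Demand}\label{sec:noise}

In practice, demand at each price vector is estimated from finitely many customers. For a market in $\Ec(\alpha,\beta)$, we run discount and restore with $\kappa=\beta/\alpha$, $H=2e\kappa$ and $\ub=2/\alpha$, and we make two changes. We replace \eqref{eq:bisect} by the map $T_y$ of Lemma~\ref{lem:basic}, computed from estimated demands and projected onto $[0,\ub]^d$. We also return the discounted vector with the highest estimated revenue.

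\begin{proposition}\label{prop:noise}
If every estimate of every $D_i$ is correct within a factor $e^{\pm\xi}$, where $\xi=\eps^2/(36H)$, then the modified policy has ratio at least $1-\eps$ with the same $KJ$ price vectors.
\end{proposition}

Suppose that customers are independent and have unit demand, and that every purchase probability is at least $q_{\min}$ on $[0,\ub]^d$. By the Chernoff bound, the hypothesis holds with probability $1-\pi$ given $O\bigl(\kappa^2\eps^{-4}q_{\min}^{-1}\ln(dKJ/\pi)\bigr)$ customers per price vector. A larger catalog thus calls for more traffic per experiment, but not for more price changes.

\section{Conclusion}

For regular demand with bounded diversion, the number of price experiments needed for near-optimal revenue does not depend on the number of products. Under bounded sensitivities it is $1/\eps$ up to logarithmic factors.

Several questions remain open. In the larger class $\Mc(\kappa,H)$ we only place the exponent of $1/\eps$ between $1$ and $2$. The constant in Theorem~\ref{thm:fast} is exponential in $\kappa$, whereas that of Theorem~\ref{thm:main} is nearly linear. The hard markets in Theorems~\ref{thm:lower} and~\ref{thm:necessity}(i) come from a consumer of divisible goods, and we have not shown that they can be realized with unit demand. Finally, our upper bounds rely on quasi-linear utility and do not cover asymmetric cross-price effects.

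\newpage
\appendix

\section{Proof of Results in Section~\ref{sec:model}}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:basic}}]
Apply \eqref{eq:E} with $\rho=\ninf{p-p'}$, in both orders. This gives (ii) and the upper bound in (i). For the lower bound, assume by symmetry that $p'_i-p_i=\rho$ for some $i$. The right-hand side of \eqref{eq:E} is then $-\alpha\rho$.

For (iii), first raise one coordinate $p_i<1/\beta$ to $1/\beta$. By \eqref{eq:E} with $\rho=0$, no other demand decreases, and $D_i$ is multiplied by at least $e^{-\beta(1/\beta-p_i)}$. Since $xe^{-\beta x}$ increases on $[0,1/\beta]$, revenue does not decrease.

It remains to show that $R(p\wedge\alpha^{-1}\one)\ge R(p)$. For $s\in(0,1)$, let $\Psi_s(p)=U((1-s)p)-U(p)$, so that
\[
\partial_i\Psi_s(p)=D_i(p)-(1-s)D_i((1-s)p).
\]
If $p_i=\max_jp_j=t$, then \eqref{eq:E} with $\rho=st$ gives $D_i(p)\le e^{-\alpha st}D_i((1-s)p)$. Hence $\partial_i\Psi_s(p)\le0$ whenever $t\ge t_s:=-\ln(1-s)/(\alpha s)$. It follows that $t\mapsto\Psi_s(p\wedge t\one)$ is non-increasing on $[t_s,\infty)$, and so $\Psi_s(p\wedge t_s\one)\ge\Psi_s(p)$. As $s\to0$, we have $t_s\to1/\alpha$ and $\Psi_s/s\to R$ locally uniformly. This proves (iii).

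Finally, \eqref{eq:E} directly implies $\kappa$-bounded diversion. For $t>0$, the function $U(p)-U(p+t\one)$ has gradient $D(p+t\one)-D(p)\le0$ on $\R^d_+$. Dividing by $t$ and letting $t\to0$ shows that $|D(p)|$ is non-increasing in $p$, so $m=|D(0)|$. By \eqref{eq:E}, $D(\beta^{-1}\one)\ge D(0)/e$. Thus $\opt\ge m/(e\beta)$, and $\ub m\le2e\kappa\,\opt$ for $\ub=2/\alpha$.
\end{proof}

\section{Proof of Results in Section~\ref{sec:main}}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:plane}}]
By \eqref{eq:W}, $W$ is concave on $Q^\circ$. A closed concave function is continuous along segments in its domain, so $W$ is concave on $Q$. This holds for every $\theta\in(0,1)$. For the same reason it suffices to prove \eqref{eq:plane} for $z\in Q^\circ$. Fix such a $z$, and note that $z>0$.

\smallskip\noindent\textit{Step 1: we prove \eqref{eq:plane} with $\hat p$ replaced by some $\bar b\ge p$ such that $\theta q\in\Dc(\bar b)$.}
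For $t\in(0,1)$ let $z_t=(1-t)q+tz$. Then $\theta z_t\in Q^\circ$, so $\theta z_t\in\Dc(b)$ for some $b$. Put $b_t=p\vee b$. We have
\begin{align*}
W(z_t)&\le U(p\wedge b)+(p\wedge b)\cdot z_t-U(b)-\theta b\cdot z_t\\
&\le U(p)-U(b_t)+(p-\theta b_t)\cdot z_t .
\end{align*}
The first inequality uses the definition of $V$. The second uses submodularity and the coordinatewise bound $p\wedge b-\theta b\le p-\theta(p\vee b)$.

Let $g_t=U(b_t)+\theta b_t\cdot q-V(\theta q)\ge0$. Since $V(q)=U(p)+p\cdot q$, the last line of the display equals
\[
(1-t)\bigl(W(q)-g_t\bigr)+t\bigl[U(p)-U(b_t)+(p-\theta b_t)\cdot z\bigr].
\]
By concavity, $W(z_t)\ge(1-t)W(q)+tW(z)$. Therefore
\[
W(z)+\frac{1-t}{t}\,g_t\le U(p)-U(b_t)+(p-\theta b_t)\cdot z .
\]
As $U\ge0$, $b_t\ge p$ and $z>0$, the vectors $b_t$ are bounded and $g_t\to0$ as $t\to0$. Any limit point $\bar b$ has the required properties.

\smallskip\noindent\textit{Step 2: we replace $\bar b$ by $\hat p$.}
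The vectors $b$ with $\theta q\in\Dc(b)$ are the minimizers of the continuous submodular function $U(b)+\theta q\cdot b$. They form a closed lattice. Its part above $p$ contains $\bar b$, so it has a least element $\hat p\le\bar b$.

We claim that the concave function $f(t)=V(tq)$ is differentiable at $\theta$. Choose $t_0\in(\theta,1)$ at which $f$ is differentiable, and let $s=\theta/t_0$. The function $f(t)-f(st)$ is concave on $[0,1]$, because it is $W(tq)$ with $s$ in place of $\theta$. Comparing its one-sided derivatives at $t_0$ gives $f'_-(\theta)\le f'_+(\theta)$, which proves the claim.

Both $\bar b\cdot q$ and $\hat p\cdot q$ are supergradients of $f$ at $\theta$, so they are equal. Since both vectors are minimizers, $U(\bar b)=U(\hat p)$. Together with $\hat p\cdot z\le\bar b\cdot z$, this proves \eqref{eq:plane}.

\smallskip\noindent\textit{Step 3: the price cap.}
In case (a), $\hat p\wedge\ub\one$ is also a minimizer above $p$, so it equals $\hat p$. In case (b), Lemma~\ref{lem:basic}(i) gives $\ninf{\hat p-p}\le\alpha^{-1}\ln(1/\theta)\le2\delta/\alpha=\delta\ub$.
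\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:bisect}}]
All iterates and $\hat p$ lie between $p$ and $\ub\one$, so the claim holds for $j=0$. Assume it holds for $b=b^j$ and $\rho=\rho_j$.

If $b_i-\hat p_i>(1-1/\kappa)\rho$, then Definition~\ref{def:div} and $y\in\Dc(\hat p)$ give $D_i(b)\le y_i$. So $b_i$ moves down.

If $\hat p_i-b_i>(1-1/\kappa)\rho$, let $b'$ be $\hat p$ with its $i$th coordinate lowered by $t>0$. Take $t$ small enough that $b'_i-b_i>(1-1/\kappa)\rho$. Then $b'\ge p$, and the minimality of $\hat p$ together with convexity gives
\[
U(b')+y\cdot b'>U(\hat p)+y\cdot\hat p\ge U(b')+y\cdot b'+t\,(y_i-D_i(b')).
\]
Hence $D_i(b')>y_i$. Since $b'\le b+\rho\one$, Definition~\ref{def:div} gives $D_i(b)\ge D_i(b')$. So $b_i$ moves up.

In these two cases the new error is at most $\max\{\rho-\frac{\rho}{2\kappa},\frac{\rho}{2\kappa}\}=\rho_{j+1}$. For every other coordinate it is at most $(1-\frac1\kappa)\rho+\frac\rho{2\kappa}=\rho_{j+1}$. Truncation to $[p_i,\ub]$ does not increase the error.
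\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $\hat p^k$ be the vector given by Proposition~\ref{prop:plane} for $p=\theta p^k$ and $q=q^k$. By induction, all $p^k$ and $\hat p^k$ lie in $[0,\ub]^d$. By Proposition~\ref{prop:bisect},
\begin{equation}\label{eq:acc}
\ninf{p^{k+1}-\hat p^k}\le\ub\,e^{-J/(2\kappa)}\le\eta .
\end{equation}
Fix any $p^\circ\ge0$. Let $z=D(p^\circ)$ and define the potential $\Phi(b)=U(b)+\theta b\cdot z$. It is $2m$-Lipschitz on $\R^d_+$ in the sup norm.

Since $V(\theta z)\le U(p^\circ)+\theta p^\circ\cdot z$, we have $W(z)\ge\delta R(p^\circ)$. By convexity,
\[
U(\theta p^k)-U(p^k)\le\delta p^k\cdot q^k=\frac\delta\theta R(\theta p^k).
\]
Combining these two facts with \eqref{eq:plane} and \eqref{eq:acc} gives
\begin{align}
\delta R(p^\circ)&\le\bigl[U(\theta p^k)-U(p^k)\bigr]+\Phi(p^k)-\Phi(\hat p^k)\notag\\
&\le\frac\delta\theta R(\theta p^k)+\Phi(p^k)-\Phi(p^{k+1})+2m\eta .\label{eq:step}
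\end{align}
The Lipschitz bound on $\Phi$ and $m\le H\,\opt/\ub$ now give \eqref{eq:cert}, after taking the supremum over $p^\circ$.

Next, since $p^0=0$ and $0\le p^K\le\ub\one$,
\[
\Phi(p^0)-\Phi(p^K)\le U(0)-U(\ub\one)=\int_0^{\ub}|D(t\one)|\,dt\le\int_0^{\ub}\min\Bigl\{\frac{H\,\opt}{\ub},\frac{\opt}{t}\Bigr\}dt=(1+\ln H)\,\opt .
\]
Averaging \eqref{eq:step} over $k$ and taking the supremum over $p^\circ$, we obtain
\begin{equation}\label{eq:final}
\frac1K\sum_{k<K}\frac{R(\theta p^k)}{\opt}\ge\theta\Bigl(1-\frac{1+\ln H}{\delta K}-\frac{2H\eta}{\delta\ub}\Bigr)\ge\Bigl(1-\frac\eps3\Bigr)\Bigl(1-\frac{2\eps}3\Bigr)=1-\eps+\frac{2\eps^2}9 .
\end{equation}
This proves the theorem.
\end{proof}

\section{Proof of Results in Section~\ref{sec:rate}}

\subsection{Proof of Theorem~\ref{thm:fast}}

Let $\omega=1/(8\kappa)$ and $\lambda=\omega e^{-2\kappa}$. The policy repeats the following improvement step.

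\begin{lemma}\label{lem:stage}
Given $\bar p\in\Cc$ and $0<\delta\le\omega$, one can find with $O(\kappa\delta^{-1}\ln(1/\delta))$ experiments a vector $p'\in\Cc$ such that
\[
\opt-R(p')\le(1-\lambda)\bigl(\opt-R(\bar p)\bigr)+3\delta\,\opt .
\]
\end{lemma}

\begin{proof}
Observe $\bar q=D(\bar p)$. Since $\bar p\ge\beta^{-1}\one$, we have $|\bar q|\le\beta\,\opt$.

\smallskip\noindent\textit{Step 1: inverting demand.}
Let $\mathcal Y=\{y>0:\ninf{\ln(y/\bar q)}<1/(2\kappa)\}$. For $y\in\mathcal Y$, Lemma~\ref{lem:basic}(ii) shows that $T_y$ maps the ball $\ninf{p-\bar p}\le1/(2\beta)$ into itself. Its fixed point $P(y)$ satisfies $D(P(y))=y$ and $P(y)\ge\one/(2\beta)$. Iterating $T_y$ from $\bar p$ finds $P(y)$ within $\delta^2/\beta$ after $\lceil2\kappa\ln(1/\delta)\rceil$ experiments.

By Lemma~\ref{lem:basic}(i), $P$ is Lipschitz on $\mathcal Y$. It is a continuous selection of $\partial V$ on an open set, so $\nabla V=P$ and $r(y)=y\cdot P(y)$ on $\mathcal Y\subseteq Q^\circ$.

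\smallskip\noindent\textit{Step 2: the smoothed objective.}
Let $X=\{x:|x_i-\bar q_i|\le\omega\bar q_i\text{ for all }i\}$ and $\|x\|^2=\sum_ix_i^2/\bar q_i$. Both $X$ and $\theta X$ are contained in $\mathcal Y$. The function $F=W/\delta$ is concave, and the concavity of $V$ gives
\begin{equation}\label{eq:bias}
r(x)\le F(x)\le r(\theta x)/\theta\qquad\text{for }x\in X .
\end{equation}
At almost every $x\in X$, the symmetric matrix $A=-\nabla^2V(x)$ exists. By Lemma~\ref{lem:basic}(i), the matrix $A\diag(x)$ has norm at most $1/\alpha$ as an operator on $\ell_\infty$, so its spectral radius is at most $1/\alpha$. Hence
\[
A\preceq\alpha^{-1}\diag(x)^{-1}\preceq2\alpha^{-1}\diag(\bar q)^{-1}.
\]
As $V(\theta\,\cdot)$ is concave, $-\nabla^2F\preceq A/\delta$. So $F$ is $L$-smooth on $X$ in the norm $\|\cdot\|$, with $L=2/(\alpha\delta)$. By Step 1, two inversions give $\nabla F(x)=(P(x)-\theta P(\theta x))/\delta$ within $2\delta/\beta$ in the sup norm.

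\smallskip\noindent\textit{Step 3: accelerated ascent.}
Start from $x^0=z^0=\bar q$, and let $\tau_j=2/(j+2)$ and $L_j=L/(j+1)$. Let $g^j$ be the estimate of $\nabla F$ at $y^j=(1-\tau_j)x^j+\tau_jz^j$, and set
\[
z^{j+1}=\arg\max_{z\in X}\bigl\{g^j\cdot z-L_j\|z-z^j\|^2\bigr\},\qquad x^{j+1}=(1-\tau_j)x^j+\tau_jz^{j+1}.
\]
Let $a_j\ge F$ be the tangent plane of $F$ at $y^j$. Smoothness and $L\tau_j/2\le L_j$ give
\[
F(x^{j+1})\ge(1-\tau_j)F(x^j)+\tau_j\bigl[a_j(z^{j+1})-L_j\|z^{j+1}-z^j\|^2\bigr].
\]
Fix $u\in X$. By the optimality of $z^{j+1}$, the bracket is at least
\[
F(u)-L_j\bigl(\|u-z^j\|^2-\|u-z^{j+1}\|^2\bigr)-\zeta,\qquad\text{where }\ \zeta=\frac{2\delta}\beta\cdot2\omega|\bar q|\le\frac\delta2\,\opt
\]
accounts for the error in $g^j$. Writing $\Delta_j=F(u)-F(x^j)-\zeta$, we get
\[
(j+1)(j+2)\Delta_{j+1}\le j(j+1)\Delta_j+2L\bigl(\|u-z^j\|^2-\|u-z^{j+1}\|^2\bigr).
\]
After $j=\lceil1/\delta\rceil$ steps, $\Delta_j\le2L\delta^2\omega^2|\bar q|\le4\kappa\omega^2\delta\,\opt\le\delta\,\opt/2$. The last iterate $x$ therefore satisfies $F(x)\ge F(u)-\delta\,\opt$ for all $u\in X$.

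\smallskip\noindent\textit{Step 4: returning to prices.}
By Lemma~\ref{lem:basic}(iii), there is an optimal $p^*\in\Cc$. The vector $q^*=D(p^*)$ lies in $Q^\circ$ by Step 1 applied at $p^*$, and $q^*\le e^{2\kappa}\bar q$ by Lemma~\ref{lem:basic}(i). So $u=(1-\lambda)\bar q+\lambda q^*$ lies in $X$, and regularity gives $r(u)\ge(1-\lambda)R(\bar p)+\lambda\,\opt$.

Find $p''$ within $\delta^2/\beta$ of $P(\theta x)$. Then $p''\ge(1-2\delta^2)P(\theta x)$ and $D(p'')\ge e^{-2\delta^2}\theta x$, so $R(p'')\ge\theta\,r(\theta x)$. By \eqref{eq:bias} and $r(u)\le\opt$,
\[
R(p'')\ge\theta^2F(x)\ge\theta^2\bigl(r(u)-\delta\,\opt\bigr)\ge r(u)-3\delta\,\opt .
\]
Let $p'$ be the projection of $p''$ onto $\Cc$, and apply Lemma~\ref{lem:basic}(iii).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:fast}}]
Start at any point of $\Cc$ and let $\eps_s=(1-\lambda/2)^s$. In stage $s=0,1,\dots$, apply Lemma~\ref{lem:stage} with $\delta=\lambda\eps_s/6$. By induction, the revenue gap before stage $s$ is at most $\eps_s\,\opt$. Stop when $\eps_s\le\eps$. Over the stages that are run, $\sum_s1/\eps_s\le2/(\lambda\eps)$. The total number of experiments is thus $O\bigl(\kappa\lambda^{-2}\eps^{-1}\ln(6/(\lambda\eps))\bigr)$.
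\end{proof}

\subsection{A Family of Hard Markets}\label{sec:family}

We perturb a market of independent products whose revenue curves are flat near the optimum. Let
\[
P_0(x)=\begin{cases}2-2\ln(2x),&0<x\le1/2,\\ 1/x,&1/2\le x\le2,\\ 1-x/4,&x\ge2,\end{cases}
\qquad v_0(x)=\int_0^xP_0,\qquad r_0(x)=xP_0(x).
\]
The function $P_0$ is continuously differentiable with $P_0'\le-1/4$, so its inverse $D_0$ is $4$-Lipschitz. We have $-xP_0'(x)\in[1/2,2]$ for $x\le5$, and $P_0(5)=-1/4$. The function $r_0$ is concave and attains its maximum value $1$ on $[1/2,2]$.

Split $d=Kn$ products into blocks $I_1,\dots,I_K$ of even size $n$, and split each block into pairs. The two products of a pair receive opposite signs $\sigma_i\in\{-1,1\}$. Define the block averages
\[
s_k=\frac1n\sum_{i\in I_k}q_i,\qquad x_k=\frac1n\sum_{i\in I_k}\sigma_iq_i .
\]
Let $M$ be the $K\times K$ matrix with entries $M_{kl}=(1+|k-l|)^{-2}$. It is positive semidefinite, because $M_{kl}=\int_0^\infty te^{-t}e^{-t|k-l|}dt$. Its row sums are at most $3$. For any $j$, one of $M_{kj}$ and $M_{jl}$ is at most $4M_{kl}$, so $M^2\le24M$ entrywise. We consider
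\begin{equation}\label{eq:V}
V(q)=\sum_iv_0(q_i)-\gamma n\,G(s,x),\qquad G=\Lambda\bigl(\tfrac12s^\top Ms-2\,\one^\top Ms\bigr)+G_1(s,x),
\end{equation}
on $\R^d_+$, with $U(p)=\max_{q\ge0}\{V(q)-p\cdot q\}$. The term $G_1$ will carry the hidden information. The term in $M$ ensures that the products are substitutes.

\begin{lemma}\label{lem:family}
For every $C_1>0$ there are $\Lambda>0$ and $0<\gamma\le\min\{1/64,1/(3\Lambda+1)\}$, depending only on $C_1$, with the following property. Suppose that $G_1(0)=0$, that $G_1$ has a Lipschitz gradient, and that its first and second partial derivatives are bounded by $C_1$. Suppose also that its mixed derivatives between blocks $k$ and $l$ vanish when $|k-l|>1$. Then:
\begin{enumerate}
\item[(i)] $V$ is strongly concave and defines a market for substitutes with $(1/3,2)$-bounded sensitivities;
\item[(ii)] $D(p)\le5\,\one$ for all $p\ge0$;
\item[(iii)] $\gamma(|\partial_{s_k}G|+|\partial_{x_k}G|)\le1/4$ whenever $q\le5\,\one$.
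\end{enumerate}
\end{lemma}

\begin{proof}
Take $\Lambda=32C_1$. Throughout, $\gamma$ is small enough in terms of $C_1$. Almost everywhere, $-\nabla^2V=E^{-1}+\gamma B$. Here $E$ is diagonal with entries $E_i=-1/P_0'(q_i)\in(0,4]$, and $B$ is the Hessian of $nG$ with respect to $q$. For $i\in I_k$ and $j\in I_l$, the term $G_1$ contributes at most $4C_1$ in absolute value to $nB_{ij}$, and it contributes nothing unless $M_{kl}\ge1/4$. Therefore
\[
\tfrac12\Lambda M_{kl}\le nB_{ij}\le\tfrac32\Lambda M_{kl}.
\]
The row sums of $B$ are at most $5\Lambda$, so $V$ is strongly concave. Since $P_0(0+)=\infty$, the demand $q=D(p)$ is the unique positive solution of
\begin{equation}\label{eq:foc}
P_0(q_i)=p_i+\gamma\,(\partial_{s_k}G+\sigma_i\,\partial_{x_k}G),\qquad i\in I_k .
\end{equation}
We have $\partial_{s_k}G\ge-6\Lambda-C_1$, so $p\ge0$ implies $P_0(q_i)\ge-1/4$. This is (ii). Part (iii) holds because $(Ms)_k\le15$ when $q\le5\,\one$.

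From $M^2\le24M$ we obtain $BEB\le C_2B$ entrywise, with $C_2$ depending only on $\Lambda$. If $\gamma C_2\le1/3$, the series $\tilde B=\sum_{j\ge0}(-\gamma)^jB(EB)^j$ thus satisfies $B/2\le\tilde B\le3B/2$ entrywise. The maps $D$ and $\nabla V$ are mutually inverse and locally Lipschitz, so for almost every $p$,
\[
-\nabla D=(E^{-1}+\gamma B)^{-1}=E-\gamma E\tilde BE .
\]
It follows that $\partial_jD_i\ge0$ for $j\ne i$, that $-\partial_iD_i\le E_i$, and that $-\sum_j\partial_jD_i\ge(1-30\gamma\Lambda)E_i\ge\frac23E_i$. For $p\ge0$, (ii) gives $E_i/q_i\in[1/2,2]$. Integrating these inequalities along almost every segment, and using continuity, yields the submodularity of $U$ and \eqref{eq:E} with $\alpha=1/3$ and $\beta=2$.
\end{proof}

We fix an absolute constant $C_1$ that covers all the functions $G_1$ used below. They are built from
\[
\phi(u)=u-1-\ln u\ \text{ for }u\ge1,\qquad\phi(u)=0\ \text{ for }u\le1 .
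\]
The derivative $\phi'$ takes values in $[0,1]$, is $1$-Lipschitz, and satisfies $u\phi'(u)=(u-1)^+$.

We also use the vector $q^*=\one+\sigma/2$. It has $s_k=1$ and $x_k=1/2$ for all $k$, and $r_0(q_i^*)=1$ for all $i$. By \eqref{eq:foc} and Lemma~\ref{lem:family}(iii), it is demanded at positive prices.

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Rescaling prices multiplies $\alpha$ and $\beta$ by the same factor, and \eqref{eq:E} becomes weaker as $\beta$ increases. It therefore suffices to treat $(\alpha,\beta)=(1/3,2)$.

\smallskip\noindent\textit{Step 1: the chain.}
Let $c=1/(80K)$. For $S\ge0$ and $Y\in\R$, define
\[
g(S,Y)=\phi(S+w)+\phi(S-w)-S,\qquad w=(|Y|-cS)^+ .
\]
The derivative of $g$ with respect to $w$ vanishes at $w=0$. So $\nabla g$ is continuous across the lines $|Y|=cS$, and it is bounded and Lipschitz with absolute constants. We use three properties:
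\begin{align}
&|\partial_Yg|\le2w\le2|Y|,\label{eq:g1}\\
&\nabla g(S,Y)=(2\phi'(S)-1,\ 0)\quad\text{if }|Y|\le c/2,\label{eq:g2}\\
&(S,Y)\cdot\nabla g=(S+w-1)^++(S-w-1)^+-S=\max\{|S-1|,w\}-1 .\label{eq:g3}
\end{align}
For \eqref{eq:g2}, note that $w=0$ if $S\ge1/2$, and that $S+w<1$ otherwise. For \eqref{eq:g3}, note that $w$ is positively homogeneous in $(S,Y)$.

Put $x_0=s_1/2$ and $Y_k=x_{k-1}-x_k$. In \eqref{eq:V}, take $G_1=\sum_{k=1}^Kg(s_k,Y_k)$. With $w_k=(|Y_k|-cs_k)^+$, the revenue $r(q)=q\cdot\nabla V(q)$ equals
\[
r(q)=R^*-\sum_i\bigl(1-r_0(q_i)\bigr)-\gamma n\Bigl[\Lambda(s-\one)^\top M(s-\one)+\sum_k\max\{|s_k-1|,w_k\}\Bigr],
\]
where $R^*=Kn+\gamma n(\Lambda\,\one^\top M\one+K)\le2Kn$. This function is concave, so the market belongs to $\Ec(1/3,2)$. It is maximized at $q^*$, so $\opt=R^*$.

Suppose that $p\ge0$ and that $q=D(p)$ has $|x_K|\le1/16$. If $s_1\le1/2$, the bracket is at least $1/2$. Otherwise $\sum_kw_k\ge x_0-x_K-5cK\ge1/8$. In both cases,
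\begin{equation}\label{eq:loss}
R(p)\le\Bigl(1-\frac{\gamma}{16K}\Bigr)\opt .
\end{equation}

\smallskip\noindent\textit{Step 2: one experiment reveals few blocks.}
Let $\tau=c/16$ and $\ell=\lceil\log_2(40/c)\rceil$. Let $D^{(j)}$ be the demand in the market where $g(s_k,Y_k)$ is replaced by $g(s_k,0)$ for all $k>j$. It depends only on the signs in the first $j$ blocks. Call $p\ge0$ \emph{balanced} on block $k$ if
\[
\Bigl|\frac1n\sum_{i\in I_k}\sigma_iD_0(p_i+a)\Bigr|\le\tau\qquad\text{for all }|a|\le1/4 .
\]
We claim that if $p$ is balanced on all blocks $k>j$, and $j+\ell\le K$, then $D(p)=D^{(j+\ell)}(p)$ and this demand has $|x_K|\le1/16$.

Let $q=D(p)$ and $X_k=\max_{l\ge k}|x_l|\le5$. By \eqref{eq:g1}, $|\partial_{x_k}G|\le8X_{k-1}$. By \eqref{eq:foc}, Lemma~\ref{lem:family}(iii) and the Lipschitz bound on $D_0$, every $k>j$ satisfies
\[
|x_k|\le\tau+4\gamma|\partial_{x_k}G|\le\tau+X_{k-1}/2 .
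\]
Thus $X_k\le\tau+X_{k-1}/2$ for $k>j$, and $X_{j+\ell}\le2\tau+5\cdot2^{-\ell}\le c/4$. In particular $|x_K|\le1/16$, and $|Y_k|\le c/2$ for all $k>j+\ell$. By \eqref{eq:g2}, $q$ also solves the first-order conditions of the truncated market. That market is strongly concave, so the claim follows.

\smallskip\noindent\textit{Step 3: random signs.}
Draw the signs of the pairs independently and uniformly. Suppose that $p\ge0$ is independent of the signs in block $k$. The values $D_0(p_i+a)$ lie in $(0,5]$. We apply Hoeffding's inequality with deviation $\tau/2$ on a $\tau/8$-net of values of $a$. This shows that $p$ is unbalanced on block $k$ with probability $O(\tau^{-1}e^{-n\tau^2/100})$. For a suitable $n=O(K^2\ln K)$, this probability is at most $1/(2K^2)$.

Consider a policy with $N$ experiments, where $(N+1)\ell\le K$. Fix its random seed and treat its output as experiment $N+1$. Simulate the policy by answering its $t$th price vector $p^t$ with $D^{(t\ell)}(p^t)$. Then $p^t$ depends only on the signs in the first $(t-1)\ell$ blocks. By a union bound, with probability at least $1/2$ every $p^t$ is balanced on all blocks $k>(t-1)\ell$.

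On this event, Step 2 and induction on $t$ show that the simulation coincides with the true run, and that the output satisfies \eqref{eq:loss}. Averaging over seeds, some sign vector gives the policy a ratio of at most $1-\gamma/(32K)$.

Finally, take $K=\lceil\gamma/(32\eps)\rceil-1$, so that $\gamma/(32K)>\eps$. A ratio of $1-\eps$ then requires $N>K/\ell-1$, where $\ell=O(\ln K)$ and $d=Kn=O(K^3\ln K)$.
\end{proof}

\section{Proof of Results in Sections~\ref{sec:necessity} and~\ref{sec:noise}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:necessity}}]
(i) In \eqref{eq:V}, take $K=1$, $n=d$ and $G_1=-\phi(4x_1)$. Lemma~\ref{lem:family} applies, and
\[
r(q)=\sum_ir_0(q_i)+\gamma d\bigl[\Lambda-\Lambda(s_1-1)^2+(4x_1-1)^+\bigr].
\]
At $q^*$ this equals $d(1+\gamma\Lambda+\gamma)$. When $x_1\le1/4$ it is at most $d(1+\gamma\Lambda)\le(1-\gamma/2)\,\opt$.

Let $D^\emptyset$ be the demand when $G_1=0$, which does not depend on the signs. If $D^\emptyset(p)$ has $x_1\le1/4$, then it also solves \eqref{eq:foc} for the perturbed market, so $D(p)=D^\emptyset(p)$. Run the policy against $D^\emptyset$, and draw the signs at random. By Hoeffding's inequality, each of the $N+1$ resulting demand vectors has $x_1>1/4$ with probability at most $e^{-d/400}$. If $N+1\le\frac12e^{d/400}$, then with probability at least $1/2$ this happens for none of them. The true run is then the same and ends with $x_1\le1/4$. So the ratio is at most $1-\gamma/4$ for some sign vector, and we take $\eps_1=\gamma/5$.

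(ii) Let $u$ be uniform on $[1,2]$. In market $h\in\{1,\dots,d\}$, the buyer values product $h$ at $1/2$ and every other product at $u$. In market $0$ she values all products at $u$. Ties go to the lowest index. In market $h\ge1$, writing $y=\sum_{i\ne h}q_i$, we have on the simplex
\[
V(q)=q_h/2+2y-y^2/2,\qquad r(q)=q_h/2+2y-y^2 .
\]
The market is therefore regular. Pricing $h$ just below $1/2$ and all other products at $5/4$ shows that $\opt\ge17/16$.

Let $j(p)$ be the lowest index among the cheapest products. If $j(p)\ne h$, then demand at $p$ is the same in markets $h$ and $0$, and revenue is at most $1$. Run the policy against market $0$. Its experiments and output produce at most $N+1$ indices $j(p)$, and a uniformly random $h$ is among them with probability at most $(N+1)/d$. Hence the ratio in some market is at most $\frac{16}{17}+\frac{N+1}{17d}$. This is below $33/34$ if $N+1<d/2$.
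\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:noise}}]
In phase $k$, the vector $\hat p^k\in[0,\ub]^d$ is the fixed point of $T_y$ for the exact target $y=\theta D(\theta p^k)$. Each computed step differs from $T_y$ by at most $2\xi/\beta$ in the sup norm, and projection does not increase the distance to $\hat p^k$. By Lemma~\ref{lem:basic}(ii),
\[
\ninf{p^{k+1}-\hat p^k}\le\ub\,e^{-J/\kappa}+2\xi/\alpha=\ub\,(e^{-J/\kappa}+\xi)\le\eta .
\]
The proof of Theorem~\ref{thm:main} uses the bisection only through this bound, so \eqref{eq:final} holds. Selecting by estimated revenue loses at most a factor $e^{-2\xi}\ge1-\eps^2/18$. The term $2\eps^2/9$ in \eqref{eq:final} absorbs this loss.
\end{proof}

\end{document}
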